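# The enclosure method without jump or sign conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The enclosure method extracts the convex hull of an unknown perturbation $V$ of the stationary Schrödinger equation from the boundary response to complex geometrical optics solutions. Its justification has required $V$ to keep a sign near the boundary of its support. We remove this requirement in three dimensions: $V$ may be any bounded complex-valued function with compact support in the body.

(i) In a homogeneous background, the classical indicator function plus the squared norm of the reflected flux yields the support function in almost every direction. For a passive medium with impedance boundary data, the classical indicator alone suffices.

(ii) In an arbitrary bounded complex-valued background, an indicator function with two independent frequencies yields the support function in every direction.

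AMS: 35R30

## 1. Introduction

The enclosure method of Ikehata [8] probes a body with solutions that grow exponentially in a direction $\omega\in S^2$. The growth rate of the response is the support function $h_D(\omega)=\sup_{x\in D}x\cdot\omega$ of the unknown obstacle $D$. In [9] he applied the method to penetrable obstacles in absorbing media, in the following setting.

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth connected boundary. Let $V_0,V\in L^\infty(\Omega)$ be complex-valued, with $V_0$ known and $V$ unknown. Put $L_0=\Delta+V_0$ and $L_1=L_0+V$.

**Assumption 1.** Zero is a Dirichlet eigenvalue of neither $L_0$ nor $L_1$.

**Assumption 2.** The essential support $D$ of $V$ is a nonempty compact subset of $\Omega$.

For solutions $v,v'\in H^2(\Omega)$ of $L_0v=L_0v'=0$, let $u$ solve $L_1u=0$ with $u=v$ on $\partial\Omega$. The boundary data give
$$B(v,v')=\int_{\partial\Omega}(\partial_\nu v-\partial_\nu u)\,v'\,dS=\int_DVuv'\,dx. \tag{1.1}$$

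**Problem.** Extract $h_D$ from these data, with no a priori information on $V$.

Theorems 1.2 and 1.3 of [9] recover $h_D(\omega)$ under two conditions. Near the supporting plane, $\operatorname{Re}V$ or $\operatorname{Im}V$ must have a fixed sign on $D$ and stay away from zero, and $D$ must not be too thin. These conditions make $\int Ve^{2\tau x\cdot\omega}dx$ the leading term of the indicator function. If $V$ oscillates or vanishes to infinite order, this term need not dominate the remainder. We show that neither condition is needed.

### 1.1. Homogeneous background

Let $V_0\equiv k^2$ with $k\ge0$. For orthogonal unit vectors $\omega,\vartheta$ and $\tau>0$, take the usual input
$$v=e^{x\cdot z},\qquad z=\tau\omega+i\sqrt{\tau^2+k^2}\,\vartheta. \tag{1.2}$$
The classical indicator function is $B(v,\bar v)$. We set
$$J_\omega(\tau)=\max_{\vartheta}\Big(|B(v,\bar v)|+\|\partial_\nu v-\partial_\nu u\|^2_{L^2(\partial\Omega)}\Big).$$

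**Theorem 1.1.** *Under Assumptions 1 and 2, $J_\omega(\tau)\le Ce^{2\tau h_D(\omega)}$ for all $\omega$ and $\tau$. For almost every $\omega\in S^2$,*
$$\limsup_{\tau\to\infty}\frac1{2\tau}\log J_\omega(\tau)=h_D(\omega).$$

If the input is imposed through an absorbing boundary condition, the flux term and Assumption 1 can be dropped.

**Theorem 1.2.** *Suppose that $\operatorname{Im}V\ge0$ and that Assumption 2 holds. For $v$ as in (1.2), let $u$ solve $L_1u=0$ with $\partial_\nu u-iu=\partial_\nu v-iv$ on $\partial\Omega$. Then, for almost every $\omega\in S^2$,*
$$\limsup_{\tau\to\infty}\frac1{2\tau}\log\max_\vartheta\Big|\int_{\partial\Omega}(u\,\partial_\nu\bar v-\bar v\,\partial_\nu u)\,dS\Big|=h_D(\omega).$$

We make three comments.

(i) Since $h_D$ is continuous, each formula determines the convex hull of $D$. Theorem 1.2 covers every real $V$.

(ii) The flux term alone is not enough. Let $k=0$, let $\Omega$ be the unit ball, and let $V$ be a nonzero constant on the concentric ball of radius $a$. Separation of variables shows that the flux term has exponential type $2a^2$ rather than $2a$.

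(iii) Compared with [9], we have an upper limit, a maximum over $\vartheta$ and a null set of exceptional directions. We also require $D$ to stay off $\partial\Omega$, and in Theorem 1.1 the background problem to be well posed.

### 1.2. Arbitrary background

Fix $\omega$. For $\xi\perp\omega$ with $|\xi|\ge\tau_0$, where $\tau_0$ is large, let
$$v_\xi=e^{|\xi|x\cdot\omega+ix\cdot\xi}(1+\Psi_\xi)$$
be the complex geometrical optics solution of $L_0v=0$ used in [9]. It is recalled in Section 2. If $V_0\equiv k^2$, one may instead take
$$v_\xi=e_\xi:=e^{\lambda(\xi)x\cdot\omega+ix\cdot\xi},\qquad \lambda(\xi)=\sqrt{\xi\cdot\xi-k^2}.$$
The indicator function of [9] is $B(v_\xi,v_{-\xi})$. We let the two frequencies vary independently.

**Theorem 1.3.** *Under Assumptions 1 and 2, for every $\omega\in S^2$,*
$$\limsup_{|\xi|+|\eta|\to\infty}\frac{\log|B(v_\xi,v_\eta)|}{|\xi|+|\eta|}=h_D(\omega).$$

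Thus $V$ vanishes in $\{x\cdot\omega>t\}$ if and only if $B(v_\xi,v_\eta)=O(e^{t(|\xi|+|\eta|)})$. This is a three-dimensional counterpart of Simon's local Borg–Marchenko theorem [14].

### 1.3. Earlier work

The enclosure results [8, 9, 15] assume a jump, and the recent monotonicity results [6] assume definiteness near the boundary of the support. The Paley–Wiener theorem of Hu, Zhang, Zheng and Zou [7] concerns multi-frequency data and assumes a fixed sign there.

Our proofs build on the recent solution of the local Calderón problem, obtained for smooth metrics in [12] and extended by Cârstea, Feizmohammadi, Krupchyk and Uhlmann [2]. Proposition 4.1 below is in substance the bounded-potential case of their local theorem for mixed Green kernels [2, Theorem 2.1(iii)], and we do not claim it as new.

We prove that proposition by the scheme of Feizmohammadi and Krupchyk [5]. Their scheme combines the $\bar\partial$-equation in the frequency variable [1, 11] with a Phragmén–Lindelöf weight that depends only on real parts. They treat smooth potentials and expect an extension to bounded ones. Section 3 gives this extension in three dimensions, by estimating the $\bar\partial$-term on average.

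These local results can be applied once smallness is known for all pairs of frequencies, and this leads to Theorem 1.3. The classical indicator sees only conjugate pairs. The main new step is to show that a small reflected flux keeps $B$ bounded along certain complex lines, which then carry smallness from conjugate pairs to all pairs. This is in the spirit of the use of Kashiwara's watermelon theorem for the linearized problem in [4].

Section 2 collects facts on Green operators, and Section 3 contains the Phragmén–Lindelöf estimate. Theorem 1.3 is proved in Section 4, and Theorems 1.1 and 1.2 in Section 5. Section 6 gives applications and Section 7 lists open problems.

## 2. Green operators

We write $\langle f,g\rangle=\int fg\,dx$, without conjugation, and $K^{\mathsf T}$ for the corresponding transpose.

### 2.1. The form $B$

Let $G_j:L^2(\Omega)\to H^2(\Omega)$ be the inverse of $-L_j$ with the homogeneous boundary condition. It is symmetric, it satisfies $G_jL_j\varphi=-\varphi$ for compactly supported $\varphi\in H^2$, and
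$$G_1-G_0=G_1VG_0=G_0VG_1.$$
We have $u=v+G_1Vv$. With $T=V+VG_1V$, it follows that
$$B(v,v')=\langle Tv,v'\rangle,\qquad G_1-G_0=G_0TG_0. \tag{2.1}$$
The operator $T$ is bounded and symmetric on $L^2(D)$. So $B$ extends to $L^2(D)\times L^2(D)$, and
$$|B(v,v')|\le C\|v\|_{L^2(D)}\|v'\|_{L^2(D)},\qquad \|u-v\|_{H^2(\Omega)}\le C\|v\|_{L^2(D)}. \tag{2.2}$$
These estimates give the upper bounds in all three theorems.

Only the properties of $G_j$ just listed are used in Sections 4 and 5.1–5.2. They also hold for the boundary condition $\partial_\nu w=iw$ when $V_0\equiv k^2$ and $\operatorname{Im}V\ge0$. Indeed, the imaginary part of Green's identity shows that a solution of the homogeneous problem has zero Cauchy data. Unique continuation and the Fredholm alternative then give well-posedness. In that case (2.1) is our definition of $B$.

We also use the standard propagation of smallness, a consequence of the local Carleman estimate for $\Delta$ (see [10]). Let $A$ be a bounded connected open set, $A_0\subset A$ a nonempty open set, $K\subset A$ a compact set, and $q\in L^\infty(A)$. There are $C$ and $\theta\in(0,1)$ such that
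$$\|W\|_{L^2(K)}\le C\|W\|_{L^2(A_0)}^{\theta}\|W\|_{L^2(A)}^{1-\theta}\quad\text{whenever }(\Delta+q)W=0\text{ in }A. \tag{2.3}$$

### 2.2. Complex geometrical optics solutions

For $\rho\in\mathbb R^3\setminus\{0\}$, let $S_\rho$ be the circle $\{z\in\mathbb C^3:z\cdot z=0,\ \operatorname{Re}z=\rho\}$, and let $\operatorname{av}$ denote the mean over it. Put $x_\parallel=x\cdot\rho/|\rho|$ and $x_\perp=(|x|^2-x_\parallel^2)^{1/2}$, and define
$$\Phi_\rho(x)=\frac1{4\pi|x|}-\frac1{4\pi}\int_0^{|\rho|}e^{sx_\parallel}J_0(sx_\perp)\,ds .$$
A Fourier transform in the variables orthogonal to $\rho$ shows that, for $z\in S_\rho$, the function $e^{-x\cdot z}\Phi_\rho$ is Faddeev's kernel, with symbol $(|\xi|^2-2iz\cdot\xi)^{-1}$.

We also write $\Phi_\rho$ for convolution with this function on $L^2(\mathcal O)$, where $\mathcal O$ is a fixed ball. The Sylvester–Uhlmann estimate [16] states that $\|e^{-x\cdot\rho}\Phi_\rho e^{x\cdot\rho}\|\le C/|\rho|$ for $|\rho|\ge1$.

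Let $q\in L^\infty(\mathcal O)$. For $|\rho|\ge\rho_0$, with $\rho_0$ large, and $z\in S_\rho$, define
$$\psi(z)=(I-\Phi_\rho q)^{-1}e^{x\cdot z}=e^{x\cdot z}\mu(z),\qquad \mathcal G_\rho=(I-\Phi_\rho q)^{-1}\Phi_\rho .$$
Then $(\Delta+q)\psi(z)=0$, $(\Delta+q)\mathcal G_\rho=-I$ and $\mathcal G_\rho^{\mathsf T}=\mathcal G_{-\rho}$. Moreover
$$\|\mu(z)-1\|_{L^2(\mathcal O)}+\|e^{-x\cdot\rho}\mathcal G_\rho e^{x\cdot\rho}\|\le C/|\rho|. \tag{2.4}$$

The dependence on $\rho$ is smooth, and
$$\nabla_\rho\Phi_\rho(x)=-\frac1{4\pi|\rho|}\operatorname*{av}_{\zeta\in S_\rho}\bar\zeta\,e^{x\cdot\zeta}. \tag{2.5}$$
The radial component of (2.5) is immediate. For a unit vector $e\perp\rho$, use
$$\frac d{ds}\big(se^{sx_\parallel}J_1(sx_\perp)\big)=se^{sx_\parallel}\big(x_\perp J_0(sx_\perp)+x_\parallel J_1(sx_\perp)\big).$$
It shows that the $e$-component of each side is $-(4\pi x_\perp)^{-1}(x\cdot e)\,e^{|\rho|x_\parallel}J_1(|\rho|x_\perp)$.

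Now take $\mathcal O\supset\overline\Omega$ and let $q$ be $V_0$ extended by zero. The solutions in Theorem 1.3 are $v_\xi=\psi(|\xi|\omega+i\xi)$. When we use $v_\xi=e_\xi$, we extend $V_0$ by $k^2$ instead and take $\tau_0>k$.

**Lemma 2.1.** *For either choice of $v_\xi$, there are a bounded operator $\mathcal G$ on $L^2(\mathcal O)$, solutions $v_\xi^-$ of $L_0v=0$, and a measure $dm\le C\,d\xi$ on $\{\xi\perp\omega:|\xi|\ge\tau_0\}$ with the following properties.*

*(a) $L_0\mathcal G=L_0\mathcal G^{\mathsf T}=-I$.*

*(b) The functions $e^{-|\xi|x\cdot\omega}v_\xi$ and $e^{|\xi|x\cdot\omega}v^-_\xi$ are bounded in $L^2(\mathcal O)$.*

*(c) If $g$ is supported in $\{x\cdot\omega\ge b\}$ and $b'<b$, then*
$$\mathcal Gg=\int\langle v_\xi^-,g\rangle\,v_\xi\,dm(\xi)\quad\text{in }L^2(\mathcal O\cap\{x\cdot\omega\le b'\}). \tag{2.6}$$

*Proof.* For the first choice, put $\mathcal G=\mathcal G_{\tau_0\omega}$, $v^-_\xi=\psi(-|\xi|\omega-i\xi)$ and $dm=d\xi/(8\pi^2|\xi|)$. We have
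$$\partial_\tau\mathcal G_{\tau\omega}=(I-\Phi_{\tau\omega}q)^{-1}(\partial_\tau\Phi_{\tau\omega})(I-q\Phi_{\tau\omega})^{-1}.$$
Hence (2.5) gives
$$\partial_\tau\mathcal G_{\tau\omega}g=-\frac1{4\pi}\operatorname*{av}_{\zeta\in S_{\tau\omega}}\langle\psi(-\zeta),g\rangle\,\psi(\zeta).$$
By (2.4), $\mathcal G_{\tau\omega}g\to0$ on $\{x\cdot\omega\le b'\}$ as $\tau\to\infty$. Integration in $\tau$ yields (2.6).

For the second choice, put $v^-_\xi(x)=e_\xi(-x)$ and $dm=d\xi/(8\pi^2\lambda(\xi))$. Weyl's formula reads
$$\frac{e^{ik|x|}}{4\pi|x|}=\int_{\omega^\perp}\frac{e_\xi(x)}{8\pi^2\lambda(\xi)}\,d\xi\qquad(x\cdot\omega<0),$$
with $\lambda=-i\sqrt{k^2-|\xi|^2}$ for $|\xi|<k$. Let $\mathcal G$ be convolution with the left side minus the part $|\xi|<\tau_0$ of the integral. That part is an entire solution of the Helmholtz equation, so (a)–(c) follow. $\square$

## 3. A Phragmén–Lindelöf estimate for bounded potentials

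Let $q_0,q_1,f\in L^\infty(\mathcal O)$, with $f=0$ for $x_3>0$. Let $\psi_j$ be the solutions of Section 2.2 for $q_j$. We consider pairs $z\in S_\rho$, $z'\in S_{\rho'}$ such that
$$\rho+\rho'=\sigma e_3,\quad\sigma>0,\qquad\text{and we put }\ r=|\rho|+|\rho'|\ge\sigma .$$
When $|\rho|,|\rho'|\ge\rho_0$, define $F(z,z')=\int f\psi_0(z)\psi_1(z')\,dx$. By (2.4), $|F|\le C$.

**Proposition 3.1.** *Let $\epsilon\in(0,1)$ and $c>0$. Suppose that $|F|\le Ce^{-c\sigma}$ whenever $r=(1+\epsilon)\sigma$ and $\sigma$ is large. Then $f=0$ almost everywhere in $\{x_3>-c\}$.*

### 3.1. Two lemmas

Let $\mathcal C$ be the cylinder $\mathbb C/2\pi i\mathbb Z$. A *band* is a set $\{j\le\operatorname{Re}s\le j+1\}\subset\mathcal C$ with $j\in\mathbb Z$.

**Lemma 3.1.** *Let $z(s)=Z_1e^s+Z_0+Z_{-1}e^{-s}$ satisfy $z\cdot z\equiv0$, and put $\rho=\operatorname{Re}z$. There is a function $\alpha$ such that, where $|\rho|>\rho_0$,*
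$$|\partial_{\bar s}\langle g,\psi(z(s))\rangle|\le\alpha(s)\max_{\zeta\in S_\rho}|\langle g,\psi(\zeta)\rangle|\qquad\text{for all }g\in L^2(\mathcal O).$$
*Let $Q$ be a measurable subset of a band on which $R/M\le|\rho|\le MR$ and $|\dot z|\le MR$. For large $R$ and all $s_0\in\mathcal C$,*
$$\int_Q\alpha(s)\big(1+\operatorname{dist}(s,s_0)^{-1}\big)\,dA(s)\le CR^{-1/4}.$$
*The constant and the threshold for $R$ depend only on $M$, $q$ and $\mathcal O$.*

*Proof.* Write $\zeta\in S_\rho$ as $\zeta=z+i\xi$ with $\xi$ real. Since $\partial_{\bar s}\rho=\overline{\dot z}/2$, formula (2.5) gives
$$\partial_{\bar s}\psi(z)=-\frac1{8\pi|\rho|}\operatorname*{av}_{\zeta}\ \overline{\dot z\cdot\zeta}\ \widehat{q\mu}(\xi)\,\psi(\zeta).$$
Also $\dot z\cdot\zeta=i\dot z\cdot\xi$. So we may take
$$\alpha=\frac1{8\pi|\rho|}\operatorname{av}|\dot z\cdot\xi|\,|\widehat{q\mu}(\xi)|.$$
As $|\xi|\le2|\rho|$, we have $\alpha\le CR$ on $Q$. We claim that
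$$\int_Q\alpha^2\,dA\le C/R. \tag{3.1}$$

Split $q\mu=q+q(\mu-1)$. If $h$ is supported in $\mathcal O$, then $|\hat h|^2\le C|\hat h|^2*|\hat\chi|$ for a fixed cutoff $\chi$. Therefore the mean of $|\hat h|^2$ over any circle of radius $|\rho|$ is at most $C\|h\|_{L^2}^2/|\rho|$. By (2.4), the term $q(\mu-1)$ contributes at most $CR^{-1/2}$ to $\alpha$.

For the term $q$, let $\varphi$ be the angle on the circle and consider the map $(s,\varphi)\mapsto\xi$. Differentiating $\zeta\cdot\zeta=0$ gives
$$\zeta\cdot d\xi=-(\dot z\cdot\xi)\,ds.$$
The real and imaginary parts of $\zeta/|\rho|$ form an orthonormal basis of the plane normal to the circle, and $|\partial_\varphi\xi|=|\rho|$. So the Jacobian of the map is $|\dot z\cdot\xi|^2/|\rho|$.

A given $\xi$ arises only from those $s$ with $2iz(s)\cdot\xi=|\xi|^2$. This equation has at most two solutions in $\mathcal C$, unless it holds identically, in which case the Jacobian vanishes. The area formula gives
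$$\int_Q|\rho|^{-2}\operatorname{av}|\dot z\cdot\xi|^2|\hat q(\xi)|^2\,dA\le CR^{-1}\|\hat q\|_{L^2}^2 .$$
This proves (3.1).

Finally, use $\alpha\le CR$ where $\operatorname{dist}(s,s_0)<R^{-2}$, and the Cauchy–Schwarz inequality elsewhere. The integral in the lemma is at most $CR^{-1}+C(R^{-1}\log R)^{1/2}$. $\square$

**Lemma 3.2.** *Suppose that $\operatorname{Im}(z+z')$ is not parallel to $e_3$. After a rotation about $e_3$, there are $m>0$, $\phi=\phi_1+i\phi_2$ with $|\phi_2|<\pi/2$, and $\kappa=\kappa_1+i\kappa_2$ such that*
$$z,\,z'=\frac m2\Big(i(1\pm\cosh\phi\cosh\kappa),\ \pm\sinh\phi\sinh\kappa,\ \cosh\phi\pm\cosh\kappa\Big). \tag{3.2}$$
*Every such choice of $m,\phi,\kappa$ gives two null vectors with $z+z'=m(i,0,\cosh\phi)$, and*
$$\sigma=m\cosh\phi_1\cos\phi_2,\qquad r=m\cosh\phi_1\cosh\kappa_1. \tag{3.3}$$

*Proof.* Rotate so that $z+z'=(im,0,z_3+z_3')$. Choose $\phi$ and $\kappa$ with $m\cosh\phi=z_3+z_3'$ and $m\cosh\kappa=z_3-z_3'$. The identity $(z-z')\cdot(z+z')=0$ determines $z_1$. Then $z\cdot z=0$ determines $z_2$ up to a sign, which is fixed by the sign of $\kappa$.

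Conversely, put $c_\pm=\cosh\frac{\phi\pm\kappa}2$. Then $z_1\pm iz_2=imc_\pm^2$ and $z_3=mc_+c_-$. Hence $z\cdot z=0$, and
$$|\rho|=\frac{|z|}{\sqrt2}=\frac m2\big(|c_+|^2+|c_-|^2\big)=\frac m2(\cosh\phi_1\cosh\kappa_1+\cos\phi_2\cos\kappa_2).$$
Replacing $\kappa$ by $\kappa+i\pi$ gives $z'$, and (3.3) follows. $\square$

### 3.2. Proof of Proposition 3.1

Let $\mathcal R$ be the set of pairs with $\sigma\ge\sigma_0$ and $r\ge(1+\epsilon)\sigma$, where $\sigma_0\ge1$ will be large. Its *edge* is the part where one of these inequalities is an equality. On $\mathcal R$ we have $|\rho|,|\rho'|\ge(r-\sigma)/2\ge\epsilon r/4$.

*Step 1: the weight.* Fix $\epsilon_0\in(0,1)$ with $\cosh\epsilon_0/\cos\epsilon_0<1+\epsilon$. Put
$$K=\max\Big(\frac2{\tanh^2\epsilon_0},\frac{\cosh^2\epsilon_0}{\sin^2\epsilon_0}\Big),\qquad \Gamma(\ell)=3\int_0^\ell\exp(Ke^{-2t})\,dt,$$
$$b=\sigma\log\sigma+\sigma\,\Gamma\big(\log(r/\sigma)\big).$$
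Then $b\ge\sigma\log r$, $\Gamma'\ge3$ and $\Gamma''=-2K(\sigma/r)^2\Gamma'$. Using (3.3), we compute the Laplacians in the variables $\phi$ and $\kappa$:
$$\begin{aligned}
\Delta_\phi b&=\sigma\big(\tanh^2\phi_1+\tan^2\phi_2+\Gamma'(1-\tan^2\phi_2)+\Gamma''\tan^2\phi_2\big)\\
&\le\sigma\Gamma'\Big(\frac43-\frac23\tan^2\phi_2-2K\frac{\sin^2\phi_2}{\cosh^2\kappa_1}\Big),\\
\Delta_\kappa b&=\frac{\sigma\Gamma'}{\cosh^2\kappa_1}\big(1-2K\cos^2\phi_2\tanh^2\kappa_1\big).
\end{aligned}$$
On $\mathcal R$, the inequality $|\kappa_1|\le\epsilon_0$ forces $|\phi_2|>\epsilon_0$. Consequently $b$ is superharmonic on $\mathcal R$

- (a) in $\phi$, where $|\kappa_1|\le\epsilon_0$;
- (b) in $\kappa$, where $|\kappa_1|\ge\epsilon_0$ and $|\phi_2|\le\pi/3$;
- (c) in $\phi$, where $|\phi_2|\ge\pi/3$.

Since $\sigma$ is harmonic in both variables, the same holds for $\Theta=-c\sigma+\delta b$, for any $\delta>0$.

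Put $Y=|F|e^{-\Theta}$. We have $Y\le C(e^cr^{-\delta})^\sigma$, so $Y\to0$ as $r\to\infty$. Thus $X=\max_{\mathcal R}Y$ is finite. We may assume $X>0$.

*Step 2: a maximum principle.* Let $s$ be one of $\phi,\kappa$, the other parameters in (3.2) being fixed. Let $P\subset\mathcal C$ be an open set on which the pair lies in $\mathcal R$, off the edge, and on which $\Theta$ is superharmonic. We claim that
$$\sup_PY\le e^{2\gamma}\max\Big(\frac X2,\ \sup_{\partial P}Y\Big),\qquad\gamma=C\sigma_0^{-1/4}, \tag{3.4}$$
with $C$ independent of $\delta$, $P$ and the curve.

The set $P'=\{s\in P:Y>X/2\}$ is open and bounded. Apply Lemma 3.1 to both factors in $F$, with functions $\alpha$ and $\alpha'$. Because $\Theta$ depends only on $\rho$ and $\rho'$, we obtain
$$|\partial_{\bar s}F|\le(\alpha+\alpha')Xe^{\Theta}\le2(\alpha+\alpha')|F|\quad\text{on }P'.$$
Define
$$p(s)=\frac1{2\pi}\int_{P'}\coth\frac{s-s'}2\;\frac{\partial_{\bar s}F}F(s')\,dA(s').$$
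This function is continuous, and $\partial_{\bar s}p=\partial_{\bar s}F/F$ on $P'$.

Along the curve, $r$ is a constant multiple of $\cosh(\operatorname{Re}s)$, and $|\dot z|,|\dot z'|\le Cr$. By Lemma 3.1, each band contributes at most $Cr^{-1/4}$ to $|p|$. Since $r\ge\sigma_0$ on $P'$, the contributions sum geometrically, and $|p|\le\gamma$.

Now $Fe^{-p}$ is holomorphic in $P'$, so $\log|Fe^{-p}|-\Theta$ is subharmonic there. A point of $\partial P'$ either lies on $\partial P$ or satisfies $Y=X/2$. This proves (3.4).

*Step 3: conclusion.* Let $X_0$ be the larger of $X/2$ and the supremum of $Y$ on the edge. We apply (3.4) three times.

- The $\phi$-curves in (a) give $Y\le e^{2\gamma}X_0$ where $|\kappa_1|\le\epsilon_0$.
- The $\kappa$-curves in (b) then give $Y\le e^{4\gamma}X_0$ where $|\phi_2|\le\pi/3$.
- The $\phi$-curves in (c) then give $Y\le e^{6\gamma}X_0$ at all remaining pairs of the form (3.2).

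The pairs covered by Lemma 3.2 are dense in $\mathcal R$, as one sees by moving $z$ along $S_\rho$. Hence $X\le e^{6\gamma}X_0$.

Fix $\sigma_0$ so large that $e^{6\gamma}<2$. Then $X$ is at most twice the supremum of $Y$ on the edge. There $Y\le|F|e^{c\sigma}\le C$, independently of $\delta$. Letting $\delta\to0$, we get $|F|\le Ce^{-c\sigma}$ on all of $\mathcal R$.

Now let $\kappa_1\to\infty$ in (3.2). The sum $z+z'$ stays fixed, and both amplitudes $\mu$ tend to $1$. Thus the Fourier transform of $fe^{\sigma x_3}$ is bounded by $Ce^{-c\sigma}$ for $\sigma\ge\sigma_0$. If $\varphi$ is a test function supported in $\{x_3\ge-c'\}$ with $c'<c$, then
$$|\langle f,\varphi\rangle|\le Ce^{-c\sigma}\|\varphi e^{-\sigma x_3}\|_{H^2}\le C\sigma^2e^{(c'-c)\sigma}\to0 .\qquad\square$$

## 4. Proof of Theorem 1.3

### 4.1. Green operators that agree on one side

**Proposition 4.1.** *Let $E$ be an open ball, $x_0\in\partial E$, and $U$ a neighbourhood of $x_0$. Let $q_0,q_1\in L^\infty(U)$ agree in $U\cap E$. Let $K_0,K_1$ be bounded operators on $L^2(U)$ with*
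$$(\Delta+q_j)K_j=(\Delta+q_j)K_j^{\mathsf T}=-I .$$
*If $\langle K_0g,g'\rangle=\langle K_1g,g'\rangle$ for all $g,g'$ compactly supported in $U\cap E$, then $q_0=q_1$ near $x_0$.*

*Proof.* Apply the Kelvin transform in $\partial E$. In coordinates where $E$ is the unit ball and $x^*=x/|x|^2$, it replaces solutions, sources and potentials by $|x|^{-1}u(x^*)$, $|x|^{-5}g(x^*)$ and $|x|^{-4}q(x^*)$. It preserves the pairing of solutions with sources, and it exchanges the two sides of $\partial E$.

After a rigid motion and a restriction, we may therefore assume the following.

- $x_0=0$ and $U=\{|x|<4\varrho\}$.
- $\mathcal B\subset\{x_3\le0\}$ is a closed ball containing $0$.
- $q=q_1-q_0$ vanishes in $U\setminus\mathcal B$, and $K_0,K_1$ agree there in the stated sense.

Choose $\chi\in C_0^\infty(\{|x|<2\varrho\})$ equal to $1$ for $|x|\le\varrho$. For some $d>0$, we have $x_3\le-2d$ on $\mathcal B\cap\operatorname{supp}\nabla\chi$. Write $\|\cdot\|_t$ for the norm of $L^2(U\cap\{x_3<t\})$.

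We claim that there is $\theta\in(0,1)$ such that, for every $t>0$ and all solutions $u_j$ of $(\Delta+q_j)u_j=0$ in $U$,
$$\Big|\int\chi qu_0u_1\,dx\Big|\le C_t\,\|u_0\|_{-d}^\theta\,\|u_0\|_0^{1-\theta}\,\|u_1\|_t . \tag{4.1}$$

Put $W=K_1^{\mathsf T}(\chi qu_0)$. Then $(\Delta+q_1)W=-\chi qu_0$ and $\|W\|_{L^2(U)}\le C\|u_0\|_0$. Let $g$ be compactly supported in $U\setminus\mathcal B$. The function $y=(K_1-K_0)g$ vanishes outside $\mathcal B$ and satisfies $(\Delta+q_0)y=-qK_1g$. Hence
$$\langle W,g\rangle=\langle\chi u_0,qK_1g\rangle=-\langle[\Delta,\chi]u_0,y\rangle .$$
Caccioppoli's inequality gives $\|W\|_{L^2(U\setminus\mathcal B)}\le C\|u_0\|_{-d}$.

Let $\chi_1\in C_0^\infty(U)$ equal $1$ near $\{|x|\le2\varrho\}$. By (2.3), applied in the shell $\{2\varrho<|x|<4\varrho\}$,
$$\|W\|_{L^2(\operatorname{supp}\nabla\chi_1)}\le C\|u_0\|_{-d}^\theta\|u_0\|_0^{1-\theta}.$$
Let $\chi_t$ be the product of $\chi_1$ and a smooth function of $x_3$ that equals $1$ for $x_3\le t/3$ and $0$ for $x_3\ge t/2$. Then
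$$\int\chi qu_0u_1\,dx=-\langle W,[\Delta,\chi_t]u_1\rangle .$$
The commutator is supported in $\operatorname{supp}\nabla\chi_1\cup(U\setminus\mathcal B)$ and in $\{x_3\le t/2\}$. This proves (4.1). By symmetry, (4.1) also holds with $u_0$ and $u_1$ interchanged.

Take $\mathcal O=U$, $f=\chi q$, $u_0=\psi_0(z)$ and $u_1=\psi_1(z')$, with $r=(1+\epsilon)\sigma$. The point $\rho$ lies on an ellipsoid with foci $0$ and $\sigma e_3$. So there are $s,s'\ge0$ with $s+s'=\sigma$ and
$$|\rho-se_3|=|\rho'-s'e_3|\le\sqrt\epsilon\,\sigma.$$
By symmetry we may assume $s\ge\sigma/2$. Then (2.4) and (4.1) give
$$|F|\le C_t\exp\Big(-\big(\tfrac12\theta d-t-8\varrho\sqrt\epsilon\,\big)\sigma\Big).$$
For small $t$ and $\epsilon$, Proposition 3.1 applies. It shows that $\chi q$ vanishes near $0$. $\square$

### 4.2. Proof of Theorem 1.3 completed

Choose coordinates with $\omega=e_3$ and $h_D(\omega)=0$. By (2.2), the upper limit is at most $0$. Suppose that it is negative, so that for some $c>0$
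$$|B(v_\xi,v_\eta)|\le Ce^{-c(|\xi|+|\eta|)}\qquad(|\xi|,|\eta|\ge\tau_0). \tag{4.2}$$

*Step 1: a one-sided estimate.* We show that, for some $c_1\in(0,c)$,
$$|B(v_\xi,h)|\le Ce^{-c_1|\xi|}\|h\|_{L^2(\Omega)}\quad\text{whenever }L_0h=0\text{ in }\Omega. \tag{4.3}$$

Put $W=\mathcal G^{\mathsf T}Tv_\xi$. Then $L_0W=-Tv_\xi$, so $L_0W=0$ off $D$, and $\|W\|_{L^2(\mathcal O)}\le C$. Let $A_0$ be a ball with closure in $(\mathcal O\setminus\overline\Omega)\cap\{x_3>0\}$. For $g$ supported in $A_0$, (2.6) and (4.2) give
$$|\langle W,g\rangle|=|B(v_\xi,\mathcal Gg)|\le Ce^{-c|\xi|}\|g\|_{L^2}.$$

The set $\mathcal O\setminus\Omega$ is connected. Let $A$ be the component of $\mathcal O\setminus D$ that contains it. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near the compact set $\mathcal O\setminus A$. By (2.3), $W=O(e^{-c_1|\xi|})$ in $L^2(\operatorname{supp}\nabla\chi)$. Since $B(v_\xi,h)=-\langle W,[\Delta,\chi]h\rangle$, estimate (4.3) follows.

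*Step 2: continuation of $G_1-G_0$.* Let $x_0\in D$ lie on the plane $x_3=0$. Let $U$ be a ball centred at $x_0$ with $\overline U\subset\Omega\cap\{x_3>-c_1/2\}$. For $g\in L^2(U)$ put
$$Hg=G_0g-\mathcal Gg,\qquad a_g(\xi)=\langle v^-_\xi,g\rangle .$$
Then $L_0Hg=0$ in $\Omega$, and $|a_g(\xi)|\le Ce^{c_1|\xi|/2}\|g\|_{L^2}$. Define
$$\begin{aligned}\langle Rg,g'\rangle={}&\iint B(v_\xi,v_\eta)\,a_g(\xi)a_{g'}(\eta)\,dm(\xi)\,dm(\eta)+B(Hg,Hg')\\&+\int\big(B(v_\xi,Hg')\,a_g(\xi)+B(v_\xi,Hg)\,a_{g'}(\xi)\big)\,dm(\xi).\end{aligned}$$
By (4.2) and (4.3), $R$ is a bounded symmetric operator on $L^2(U)$.

If $g=L_0\varphi$ with $\varphi\in C_0^\infty(U)$, then $a_g=0$ and $G_0g=\mathcal Gg=-\varphi$. Hence $Rg=0$, and so $L_0R=0$ in $U$.

If $g$ is compactly supported in $U\cap\{x_3>0\}$, then (2.6) gives $G_0g=Hg+\int a_gv_\xi\,dm$ on $D$. For two such functions, (2.1) yields
$$\langle Rg,g'\rangle=B(G_0g,G_0g')=\langle(G_1-G_0)g,g'\rangle .$$

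Now apply Proposition 4.1 with $K_0=G_0+R$, $K_1=G_1$, and a ball $E\subset\{x_3>0\}$ tangent to the plane at $x_0$. It shows that $V=0$ near $x_0$. This contradicts $x_0\in D$. $\square$

## 5. Proof of Theorems 1.1 and 1.2

In this section $V_0\equiv k^2$, and either boundary condition is allowed. Put
$$N(v)=\sup\{|B(v,h)|:L_0h=0\text{ in }\Omega,\ \|h\|_{H^2(\Omega)}\le1\}.$$

**Proposition 5.1.** *With $v$ as in (1.2), for almost every $\omega$,*
$$\limsup_{\tau\to\infty}\frac1{2\tau}\log\max_\vartheta\big(|B(v,\bar v)|+N(v)^2\big)\ge h_D(\omega).$$

### 5.1. Two lemmas

The first lemma is a standard form of the two-constants theorem.

**Lemma 5.1.** *For each $n$ there is $\theta\in(0,1)$ with the following property. Let $f$ be holomorphic in $\{w\in\mathbb C^n:|w|<4\varrho\}$. Let $E$ be a measurable subset of the real ball of radius $\varrho$ that fills at least half of it. Then*
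$$\sup_{|w|\le\varrho}|f|\le(\sup_E|f|)^\theta(\sup|f|)^{1-\theta}.$$

*Proof.* By polar coordinates, each real point $w$ with $|w|\le2\varrho$ lies on a real line that meets $E$ in length at least $c_n\varrho$. In a disc of radius $3\varrho$ in the complexified line, this intersection has harmonic measure bounded below at $w$. The two-constants theorem gives the estimate on the real ball of radius $2\varrho$. A second application, on the lines $s\mapsto\operatorname{Re}w+s\operatorname{Im}w$, gives it on the complex ball. $\square$

We use the lemma as follows. Suppose that $|f|\le Ce^{C\varrho R}$ on the large ball and $|f|\le Ce^{-cR}$ on $E$, where $C$ and $c$ do not depend on $\varrho$. If $\varrho$ is fixed small enough, then $|f|\le Ce^{-\theta cR/2}$ for $|w|\le\varrho$.

Take $\omega=e_3$. The solutions $e_\xi$ depend holomorphically on $\xi$ in
$$\Lambda=\{\xi\in\mathbb C^2:|\operatorname{Re}\xi|>2k+1,\ |\operatorname{Im}\xi|<|\operatorname{Re}\xi|/2\},$$
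and $\operatorname{Re}\lambda(\xi)>0$ there. The next lemma says that the growth of $B$ at complex frequencies is controlled by the reflected wave.

**Lemma 5.2.** *Suppose that $D\subset\{x_3\le0\}$. If $\xi,\eta\in\Lambda$ and $\operatorname{Im}\xi=-\operatorname{Im}\eta=a$, then*
$$|B(e_\xi,e_\eta)|\le C+Ce^{C|a|}N(e_\xi).$$

*Proof.* Put $\rho=(a,0)$. On $D$ we have $|e_\xi|\le e^{-x\cdot\rho}$ and $|e_\eta|\le e^{x\cdot\rho}$. For bounded $|a|$ the claim follows from (2.2).

For large $|a|$, let $\mathcal G_\rho$ be the operator of Section 2.2 for the potential $k^2+V$ on $\mathcal O$. Put $y=(G_1-\mathcal G_\rho)Ve_\eta$. Then
$$B(e_\xi,e_\eta)=\langle Ve_\eta,e_\xi\rangle+\langle\mathcal G_\rho Ve_\eta,Ve_\xi\rangle+\langle Vy,e_\xi\rangle .$$
The first term is bounded, and so is the second by (2.4).

We have $L_1y=0$ in $\Omega$. By (2.4) and interior regularity in $\mathcal O$, also $\|y\|_{H^2(\Omega)}\le Ce^{C|a|}$. The function $h=y-G_0Vy$ satisfies $L_0h=0$ and $h+G_1Vh=y$, so $Th=Vy$. The third term is therefore $B(e_\xi,h)$, which is at most $Ce^{C|a|}N(e_\xi)$ in modulus. $\square$

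### 5.2. Proof of Proposition 5.1

Suppose that the assertion fails on a set of positive measure. Then, for some $c>0$ and $C$, the closed set
$$\mathcal E=\Big\{\omega:\max_\vartheta\big(|B(v,\bar v)|+N(v)^2\big)\le Ce^{2\tau(h_D(\omega)-c)}\text{ for all }\tau\ge1\Big\}$$
has positive measure. This set is unchanged by a translation of coordinates. Choose a density point $\omega_0\in\mathcal E$, and coordinates with $\omega_0=e_3$ and $h_D(e_3)=0$. We shall prove (4.2) for $v_\xi=e_\xi$, with a smaller $c$. This contradicts Theorem 1.3.

*Step 1: the reflected wave at complex frequencies.* Since $e_3\in\mathcal E$, we have $N(e_\xi)\le Ce^{-c|\xi|}$ for large real $\xi$.

Fix a large real $\xi_0$ and an admissible $h$. Apply Lemma 5.1 to $w\mapsto B(e_{\xi_0+|\xi_0|w},h)$, which is $O(e^{C\varrho|\xi_0|})$ for $|w|<4\varrho$ by (2.2). We obtain $c_1,\epsilon_1>0$ such that, for large $|\operatorname{Re}\xi|$,
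$$N(e_\xi)\le Ce^{-c_1|\operatorname{Re}\xi|}\qquad\text{if }|\operatorname{Im}\xi|\le\epsilon_1|\operatorname{Re}\xi| . \tag{5.1}$$

*Step 2: a cone around the conjugate pairs.* We show that, after decreasing $c_1$ and $\epsilon_1$, for large real $\xi$ and real $\eta$,
$$|B(e_\xi,e_\eta)|\le Ce^{-c_1|\xi|}\qquad\text{if }|\xi+\eta|\le\epsilon_1|\xi| . \tag{5.2}$$

Put $R=|\xi|$ and $\vartheta_0=(\xi/R,0)$. For small $(t,X)\in\mathbb C\times\mathfrak{so}(3,\mathbb C)\cong\mathbb C^4$, let
$$\tau=R(1+t),\qquad z_\pm=e^X\big(\tau e_3\pm i\sqrt{\tau^2+k^2}\,\vartheta_0\big),\qquad f(t,X)=B(e^{x\cdot z_+},e^{x\cdot z_-}).$$
The function $f$ is holomorphic. By (2.2), $|f|\le Ce^{C\varrho R}$ on the ball of radius $4\varrho$.

For real $(t,X)$ we have $z_-=\bar z_+$. If in addition $e^Xe_3\in\mathcal E$ and $\varrho$ is small, the continuity of $h_D$ gives $|f|\le Ce^{-cR/2}$. The map $X\mapsto e^Xe_3$ is a submersion, and $e_3$ is a density point of $\mathcal E$. So these points fill at least half of the real ball of radius $\varrho$ when $\varrho$ is small, whatever $R$ and $\vartheta_0$ are. Lemma 5.1 gives $|f|\le Ce^{-c_1R}$ on a fixed complex ball.

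Now let $z=(i\xi,\lambda(\xi))$ and $z'=(i\eta,\lambda(\eta))$, and put $\tau=\frac12\sqrt{(z+z')\cdot(z+z')}$. The vectors
$$\frac{z+z'}{2\tau},\qquad\frac{z-z'}{2i\sqrt{\tau^2+k^2}}$$
are orthonormal for the bilinear product. Together with $\tau/R$, they differ from $e_3$, $\vartheta_0$ and $1$ by $O(\epsilon_1+R^{-1})$. Hence $(z,z')=(z_+,z_-)$ for some $(t,X)$ in that fixed ball, if $\epsilon_1$ is small and $R$ is large. This proves (5.2).

*Step 3: all pairs.* Let $\xi,\eta$ be real. By the symmetry of $B$ we may assume $R=|\xi|\ge|\eta|\ge\tau_0$, with $R$ large. By (5.1),
$$|B(e_\xi,e_\eta)|\le N(e_\xi)\|e_\eta\|_{H^2(\Omega)}\le Ce^{-c_1R+C|\eta|}.$$
This is at most $Ce^{-c_1R/2}$ if $|\eta|\le\epsilon_2R$, for a small fixed $\epsilon_2>0$.

Suppose that $|\eta|>\epsilon_2R$. Choose a unit vector $e\in\mathbb R^2$ with $e\cdot\xi=0$ and $e\cdot\eta\le0$. Put $L=2/\epsilon_1$ and
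$$g(s)=B(e_{\xi+sRe},\,e_{\eta-sRe}).$$
Let $\Sigma\subset\mathbb C$ be the $\epsilon_3$-neighbourhood of the segment $[0,L+1]$. For $s\in\Sigma$, the real parts of the two frequencies have lengths at least $R$ and $(\epsilon_2-\epsilon_3)R$. Their imaginary parts are opposite, of length at most $\epsilon_3R$.

If $\epsilon_3$ is small, both frequencies lie in $\Lambda$, so $g$ is holomorphic in $\Sigma$. Lemma 5.2 and (5.1) then give
$$|g(s)|\le C+Ce^{(C\epsilon_3-c_1)R}\le C\qquad(s\in\Sigma).$$

For $s\in[L,L+1]$, the sum of the two frequencies is still $\xi+\eta$, and $|\xi+\eta|\le2R\le\epsilon_1|\xi+sRe|$. So (5.2) gives $|g(s)|\le Ce^{-c_1R}$ on this interval.

The domain $\Sigma$ does not depend on $\xi$ or $\eta$. The two-constants theorem therefore yields $|g(0)|\le Ce^{-c_2R}$ with a fixed $c_2>0$. This proves (4.2). $\square$

### 5.3. Finishing the proofs

The upper bounds were noted after (2.2).

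For the Dirichlet condition, (1.1) gives $N(v)\le C\|\partial_\nu v-\partial_\nu u\|_{L^2(\partial\Omega)}$. Theorem 1.1 follows from Proposition 5.1.

For the impedance condition, put $w=u-v$. Then $L_0w=-Vu$ in $\Omega$ and $\partial_\nu w=iw$ on $\partial\Omega$. By Green's formula, the boundary integral in Theorem 1.2 equals $\int Vu\bar v\,dx=B(v,\bar v)$. For $L_0h=0$ we also have
$$B(v,h)=\int_{\partial\Omega}w\,(\partial_\nu h-ih)\,dS,$$
so $N(v)\le C\|w\|_{L^2(\partial\Omega)}$. Writing $\bar v=\bar u-\bar w$ and integrating by parts, we get
$$\operatorname{Im}B(v,\bar v)=\int_\Omega(\operatorname{Im}V)|u|^2\,dx+\int_{\partial\Omega}|w|^2\,dS .$$
Thus $N(v)^2\le C|B(v,\bar v)|$, and Theorem 1.2 follows from Proposition 5.1. $\square$

## 6. Applications

### 6.1. Absorbing media and conductivities

Consider the equation $\Delta u+k^2(a+ib/k)u=0$ of [9, Section 5.3], with known background coefficients $a_0,b_0\in L^\infty(\Omega)$. Under Assumptions 1 and 2, Theorem 1.3 gives the convex hull of $\operatorname{supp}(a-a_0)\cup\operatorname{supp}(b-b_0)$. No condition on the signs of $a-a_0$ and $b-b_0$ is needed.

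Next let $\gamma\ne\gamma_0$ be positive conductivities in $C^{1,1}(\overline\Omega)$ that agree near $\partial\Omega$. Put $V_0=-\Delta\sqrt{\gamma_0}/\sqrt{\gamma_0}$ and $V_0+V=-\Delta\sqrt\gamma/\sqrt\gamma$. Then Assumption 1 holds, and in terms of the Dirichlet-to-Neumann maps
$$B(v,v')=\big\langle(\Lambda_{\gamma_0}-\Lambda_\gamma)(v/\sqrt{\gamma_0}),\,v'/\sqrt{\gamma_0}\big\rangle .$$
In any half-space where $V=0$, the function $\sqrt\gamma-\sqrt{\gamma_0}$ solves $L_0w=0$ and vanishes near $\partial\Omega$. By unique continuation it vanishes there. So $D$ is nonempty and has the same convex hull as $\operatorname{supp}(\gamma-\gamma_0)$. Theorem 1.3 gives this convex hull, and so does Theorem 1.1 when $\gamma_0\equiv1$.

### 6.2. The radius of a scatterer

Ramm's formula [13, Section 6.5] recovers the radius of a radial potential from its fixed-energy phase shifts, provided the potential keeps a sign near its edge. See [3] for a local uniqueness theorem in the radial case. Neither symmetry nor a sign is necessary.

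Let $k>0$, and let $V\in L^\infty(\mathbb R^3)$ have nonempty compact support $D$ and satisfy $\operatorname{Im}V\ge0$. Let $A_{\ell m,\ell'm'}$ be the matrix elements of the scattering amplitude of $\Delta+k^2+V$ in real orthonormal spherical harmonics $Y_{\ell m}$.

**Corollary 6.1.**
$$\max_{x\in D}|x|=\frac1k\limsup_{\ell+\ell'\to\infty}\Big((2\ell+1)!!\,(2\ell'+1)!!\max_{m,m'}|A_{\ell m,\ell'm'}|\Big)^{1/(\ell+\ell')}.$$

*Proof.* Let $a$ and $a'$ be the left and right sides. Let $G_0,G_1$ be the outgoing resolvents, and define $T$ as in Section 2.1. With $J_{\ell m}=j_\ell(k|x|)Y_{\ell m}$, we have $|A_{\ell m,\ell'm'}|=4\pi|\langle TJ_{\ell m},J_{\ell'm'}\rangle|$. The bound $|j_\ell(s)|\le s^\ell/(2\ell+1)!!$ gives $a'\le a$.

For $|y|,|y'|>a$, the kernel of $G_1-G_0=G_0TG_0$ is
$$R(y,y')=-k^2\sum\langle TJ_{\ell m},J_{\ell'm'}\rangle\,h^{(1)}_\ell(k|y|)Y_{\ell m}(\hat y)\,h^{(1)}_{\ell'}(k|y'|)Y_{\ell'm'}(\hat y').$$
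Locally uniformly in $s>0$, we have $|h_\ell^{(1)}(s)|\le C(2\ell-1)!!\,s^{-\ell-1}$. So the series converges locally uniformly for $|y|,|y'|>a'$, and it solves the Helmholtz equation in each variable.

Suppose that $a'<a$, and take $x_0\in D$ with $|x_0|=a$. Proposition 4.1, with $K_0=G_0+R$ and $K_1=G_1$, shows that $V=0$ near $x_0$. This is a contradiction. $\square$

## 7. Problems remaining open

**Open Problem 1.** Can the flux term be removed from Theorem 1.1 for the Dirichlet condition? Can the maximum over $\vartheta$ be replaced by almost any fixed $\vartheta$? Our proof needs the reflected wave to be small for every $\vartheta$.

**Open Problem 2.** Does Theorem 1.1 extend to a variable background? Section 5 uses the holomorphic dependence of the inputs on the frequency, which is lost when $V_0$ is merely bounded.

## References

[1] R. Beals and R. R. Coifman, Multidimensional inverse scatterings and nonlinear partial differential equations, Proc. Sympos. Pure Math. 43 (1985), 45–70.

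[2] C. I. Cârstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calderón problem and its linearizations from local boundary measurements, arXiv:2612.32591.

[3] T. Daudé and F. Nicoleau, Local inverse scattering at a fixed energy for radial Schrödinger operators and localization of the Regge poles, arXiv:1502.02276.

[4] D. Dos Santos Ferreira, C. E. Kenig, J. Sjöstrand and G. Uhlmann, On the linearized local Calderón problem, Math. Res. Lett. 16 (2009), 955–970.

[5] A. Feizmohammadi and K. Krupchyk, Complex geometric optics and the local Calderón problem, arXiv:2612.48908.

[6] H. Garde, D. Johansson and T. Zacharopoulos, Reconstruction of non-self-adjoint anisotropic and complex inclusions in the Calderón problem, arXiv:2605.05021.

[7] G. Hu, Y. Zhang, T. Zheng and J. Zou, A Paley–Wiener-type theorem with applications to inverse medium scattering for the Schrödinger equation, arXiv:2610.39142.

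[8] M. Ikehata, Reconstruction of the support function for inclusion from boundary measurements, J. Inverse Ill-Posed Probl. 8 (2000), 367–378.

[9] M. Ikehata, Revisiting the probe and enclosure methods, Inverse Problems 38 (2022), 075009. Numbering refers to the arXiv version of December 2021.

[10] J. Le Rousseau and G. Lebeau, On Carleman estimates for elliptic and parabolic operators, ESAIM Control Optim. Calc. Var. 18 (2012), 712–747.

[11] A. I. Nachman, Reconstructions from boundary measurements, Ann. of Math. 128 (1988), 531–576.

[12] OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint, 2026.

[13] A. G. Ramm, One-dimensional inverse scattering and spectral problems, arXiv:math-ph/0309028.

[14] B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029–1057.

[15] M. Sini and K. Yoshida, On the reconstruction of interfaces using complex geometrical optics solutions for the acoustic case, Inverse Problems 28 (2012), 055013.

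[16] J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153–169.
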